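\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\mathrm d}

\title{A Sharp Detection Threshold for Cosmic String Perturbations of Black Hole Ringdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ringdown of a black hole responds to its surroundings and has been proposed as a probe of cosmic strings. Swamy and Singh modelled a string as a term of strength $\lambda$ in the Schwarzschild wave potential. They found numerically that its effects vanish from view below $\lambda\sim10^{-10}$ if it is uncharged and $\lambda\sim10^{-7}$ if it is charged. Here we determine the threshold of this model analytically. We show that the string adds a delayed, growing signal to the ringdown, and we give this signal as a convergent series with an explicit error bound. The smallest coupling detectable in Gaussian noise within a time $T$ is $(C+o(1))E_s^{-2}e^{-\kappa T}$, where $E_s$ is the string energy and $\kappa$ the surface gravity. The constant $C$ is explicit and is the same for charged and uncharged strings. For a $10M_\odot$ black hole, every $\lambda$ between $3\times10^{-48}$ and $1$ changes the impulse response by more than twice the height of its wavefront within $20$\,ms. The threshold law extends to Reissner--Nordstr\"om black holes and, for scalar waves, to subextremal Kerr black holes. We also prove that noise-free wave data determine the coupling, energy and charge parameter of the string without electromagnetic input. The sensitivity comes from a pole of the string potential at the horizon, so the threshold is also a strong constraint on the model.
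\end{abstract}

\noindent\textbf{Keywords:} black holes, gravitational waves, cosmic strings, quasinormal modes, ringdown

\section{Introduction}
\label{intro}

A disturbed black hole settles down by radiating at a set of complex frequencies, its quasinormal modes (QNMs) \cite{Regge57,Kokkotas99}. This ringdown has been measurable since the first detection of gravitational waves (GWs) \cite{Abbott16}. It depends on the potential through which the waves travel, and so it can reveal objects near the black hole.

Cosmic strings, line defects that may have formed in early phase transitions \cite{Kibble76}, are among the candidates. A straight string through a black hole shifts the QNMs by its deficit angle \cite{Chen08,Cheung20}, and a loop falling into a black hole emits GWs \cite{SS26}. Swamy and Singh \cite{SS25} proposed a different description, in which the effective potential of a circular string \cite{Frolov99,Larsen94} is multiplied by a coupling $\lambda$ and added to the black hole potential. From numerical eigenvalues they inferred lower limits of observability, $\lambda\sim10^{-10}$ for an uncharged string and $\lambda\sim10^{-7}$ for a charged one. They also argued that recovering the parameters of a charged string needs additional electromagnetic information. We know of no later work that improves these conclusions.

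Spectra and waveforms can react very differently to a small change of potential \cite{Nollert96,Jaramillo21,May26}. Negative perturbations can produce exponential growth, whether they are localised near the horizon \cite{Ma26a}, spread out and oscillatory \cite{Ma26b}, or tend to a constant at the horizon \cite{NH26}. These are the closest earlier results to ours. They concern bounded perturbations, whereas the string potential of \cite{SS25} diverges at the horizon. Two features of our signal are familiar from other settings. Its logarithmic delay is that of near-horizon echoes \cite{Cardoso16}, and a sum of growing exponentials also occurs in the early-time P\"oschl--Teller Green function \cite{Kuntz25}.

In this work, we solve the model of \cite{SS25} in the time domain. We obtain the string's contribution to the waveform to all orders in the growing quantity $\lambda e^{\kappa t}$. From it we derive matching upper and lower bounds on the smallest detectable coupling. For Schwarzschild they read
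\begin{equation}
\lambda_{\min}(T)=\bigl(1+o(1)\bigr)\,\frac{\zeta_*}{2M^2E_s^2}\,e^{-T/4M},\qquad T\to\infty,
\label{main}
\end{equation}
where $\zeta_*$ is fixed by the source, the detector and the noise level. We then settle the inverse problem for exact data. We also treat charged and rotating black holes, which \cite{SS25} left for future work.

The paper is arranged as follows. Section \ref{maths} sets up the equations and explains why we work with waveforms. Section \ref{analysis} derives the signal and the threshold, and then compares uncharged and charged strings. Section \ref{results} discusses the results and their limits, and Appendix \ref{appendix} treats the Kerr black hole. Units are such that $G=c=\hbar=1$.

\section{Perturbed Schwarzschild Wave Equation}
\label{maths}

For a Schwarzschild black hole of mass $M$, put
\[
f=1-\frac{2M}{r},\qquad \kappa=\frac1{4M},\qquad x=r-2M+2M\ln\Bigl(\frac r{2M}-1\Bigr).
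\]
The eigenvalue equation of \cite{SS25} is the frequency-domain form of
\begin{equation}
\partial_t^2\psi-\partial_x^2\psi+(V+\lambda W)\psi=S,\qquad V=f\,\frac{l(l+1)}{r^2},
\label{wave}
\end{equation}
where we have added a source $S$ to excite the black hole. The string potential is
\begin{equation}
W=U-\frac{E_s^2}{2f},\qquad
U=\begin{cases}\dfrac{r^2}{2}&\text{(uncharged)},\\[2mm]
r\sqrt f\Bigl(1+\dfrac{N^2}{2r^2}\Bigr)&\text{(charged)},\end{cases}
\label{W}
\end{equation}
with string energy $E_s>0$ and charge parameter $N$.

With $s=r/2M-1$ we have $se^s=e^{2\kappa x}$. It follows that
\begin{equation}
f\le e^{2\kappa x},\qquad \frac1f-e^{-2\kappa x}=1+\frac{1-e^{-s}}{s}\in(1,2).
\label{fexp}
\end{equation}
The derivation of the signal and the threshold uses only the following two properties.
\begin{itemize}
\item[(H1)] $V$ is smooth and bounded, $0\le V\le4\kappa^2c\,e^{2\kappa x}$ for a constant $c$, and $\nu=\kappa^{-1}\int V\,\dd x$ is finite.
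\item[(H2)] $\lambda W=-4\kappa^2\epsilon\,\bigl(e^{-2\kappa x}+b(x)\bigr)$, where $\epsilon>0$ is proportional to $\lambda$. The function $b$ is smooth and independent of $\lambda$, and $|b|\le C(1+\max(x,0))^2$.
\end{itemize}
For (\ref{wave}) and (\ref{W}) they hold with
\begin{equation}
c=l(l+1),\quad \nu=2l(l+1),\quad \epsilon=2M^2E_s^2\lambda,\quad b=\frac1f-e^{-2\kappa x}-\frac{2U}{E_s^2}.
\label{constants}
\end{equation}
They also hold if $V$ is the spin-2 Regge--Wheeler or Zerilli potential. On a subextremal Reissner--Nordstr\"om black hole they hold with its own $f$, $\kappa$ and tortoise coordinate, for the scalar potential or any other nonnegative potential obeying (H1). Moving the origin of $x$ only rescales $c$, $\epsilon$ and $b$. We may therefore assume that the source and the detector lie in $x\ge0$.

The limits in \cite{SS25} come from comparing eigenvalues on $2M<r<100M$. On this interval the comparison depends on how the horizon is cut off.

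\begin{proposition}
\label{box}
Let $\omega_j^2$ be the $j$th Dirichlet eigenvalue of $-\partial_x^2+V+\lambda W$ on $(-X,x_1)$. If $\lambda=0$ then $\omega_j^2>0$. If $\lambda>0$ then $\omega_j^2\to-\infty$ as $X\to\infty$, for every $j$.
\end{proposition}

\begin{proof}
The first claim follows from $V\ge0$. For the second, apply the min--max principle to functions supported in $[-X,-X+1/\kappa]$. This gives $\omega_j^2\le(j\pi\kappa)^2+C-4\kappa^2\epsilon\,e^{2\kappa X-2}$, with $C$ independent of $X$.
\end{proof}

The waveform has no such ambiguity. Equation (\ref{wave}) has finite propagation speed, so its retarded solution is unique and needs no boundary condition at either end.

\section{Ringdown Analysis}
\label{analysis}

The retarded Green function of (\ref{wave}) equals $\frac12R_\lambda(t;x,y)$ for $t\ge|x-y|$ and vanishes otherwise. Here $R_\lambda$ is the Riemann function \cite{Courant62}. It is symmetric in $x$ and $y$ and equals $1$ on the light cone. It is thus the impulse response, normalised so that the wavefront has unit height.

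Fix a source event $P_{\rm s}=(0,y)$ and a detection event $P_{\rm d}=(t,x)$. Label an intermediate event $(t',\xi)$ by the null coordinates
\[
\alpha=\kappa(t'+\xi-y),\qquad \beta=\kappa(t-t'+\xi-x).
\]
With $\tau=\kappa(t-x-y)$ we have $2\kappa\xi=\alpha+\beta-\tau$. The events between $P_{\rm s}$ and $P_{\rm d}$ fill the rectangle $[0,A]\times[0,A']$, where
\[
A=\tau+2\kappa x,\qquad A'=\tau+2\kappa y.
\]
The causal order $P\prec P'$ means $\alpha\le\alpha'$ and $\beta\ge\beta'$. If $R$ and $\tilde R$ are the Riemann functions of two potentials $Q$ and $\tilde Q$, Duhamel's formula reads
\begin{equation}
\tilde R(P',P)=R(P',P)-\iint\limits_{P\prec P''\prec P'}\!\!R(P',P'')\,\frac{\tilde Q-Q}{4\kappa^2}(P'')\,\tilde R(P'',P)\,\dd\alpha''\dd\beta''.
\label{duhamel}
\end{equation}
Iterating it gives the Born series. This converges absolutely, since the chains $P_1\prec\dots\prec P_k$ in the rectangle have volume $(AA')^k/k!^2$. We write
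\[
\I(u)=\sum_{k\ge0}\frac{u^k}{k!^2}=I_0(2\sqrt u).
\]
Note that $|\I(u)|\le e^{2\sqrt{|u|}}$ for complex $u$, and $|\I(u)|\le1$ for $u\le0$.

\subsection{Unperturbed Response}

For $k=1,2,\dots$ let $\phi_k$ be the solution of
\[
-\phi_k''+V\phi_k=-(k\kappa)^2\phi_k
\]
that decays at $+\infty$ and satisfies $\phi_k\sim e^{-k\kappa x}$ at the horizon. This is the outgoing solution at the imaginary frequency $\omega=ik\kappa$. Put $m_k(x)=e^{k\kappa x}\phi_k(x)$.

\begin{lemma}
\label{free}
Assume (H1). Let $t\ge|\xi-y|$ and $\alpha=\kappa(t+\xi-y)$.
\begin{itemize}
\item[(i)] $|R_0(t;\xi,y)-1|\le\sqrt{\nu\kappa(t-|\xi-y|)}\le\sqrt{\nu\alpha}$.
\item[(ii)] As $\xi\to-\infty$ at fixed $\alpha$, $R_0$ tends to a horizon waveform $a_y(\alpha)$, and
\[
|R_0(t;\xi,y)-a_y(\alpha)|\le c\,(1+\sqrt{\nu\alpha})\,e^{2\kappa\xi}.
\]
\item[(iii)] $k\int_0^\infty a_y(\alpha)e^{-k\alpha}\dd\alpha=m_k(y)$, and $e^{-\nu/2k}\le m_k(y)\le1$.
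\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the energy inside the cone,
\[
\mathcal E(t)=\int_{y-t}^{y+t}\bigl[(\partial_tR_0)^2+(\partial_\xi R_0)^2+VR_0^2\bigr]\dd\xi.
\]
Its derivative is the sum over the two edges of $(\partial_tR_0\pm\partial_\xi R_0)^2+VR_0^2$. Since $R_0=1$ along each edge, $\mathcal E'(t)=V(y+t)+V(y-t)$, and so $\mathcal E\le\nu\kappa$. Now integrate $\partial_\xi R_0$ from the nearer edge and use the Cauchy--Schwarz inequality.

(ii) Use (\ref{duhamel}) with $Q=0$, for which $R=1$, and $\tilde Q=V$. Moving the end point towards the horizon at fixed $\alpha$ enlarges the domain of integration by part of a half-strip. On this half-strip $|R_0|\le1+\sqrt{\nu\alpha}$ by (i), and the integral of $V/4\kappa^2$ is at most $ce^{2\kappa\xi}$ by (H1).

(iii) Put $p=k\kappa$. The Laplace transform of the Green function is the kernel of $(-\partial_x^2+V+p^2)^{-1}$. For $\xi<y$ this gives
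\[
\int_{y-\xi}^\infty e^{-pt}R_0(t;\xi,y)\,\dd t=\frac{\chi_p(\xi)\,\phi_k(y)}{p},
\]
where $\chi_p$ is the solution with $\chi_p\sim e^{p\xi}$ at the horizon. Multiply by $e^{-p\xi}$ and let $\xi\to-\infty$. Dominated convergence gives the identity. For the bounds, note that $m_k=\tilde m/\tilde m(-\infty)$, where $\tilde m$ solves the Jost equation
\[
\tilde m(x)=1+\frac1{2p}\int_x^\infty\bigl(1-e^{-2p(x'-x)}\bigr)V(x')\,\tilde m(x')\,\dd x'.
\]
Since $V\ge0$, $\tilde m$ is at least $1$ and nonincreasing. By Gr\"onwall's inequality it is at most $e^{\nu/2k}$.
\end{proof}

\subsection{Cosmic String Perturbations}

We now switch on the string. For $x,y\ge0$ and $t\ge x+y$, define
\[
z=\epsilon e^{\tau},\qquad L=1+\kappa(t+x+y),\qquad B=1+\sqrt{\nu L},\qquad D=\sup_{2\kappa\xi\le L}|b(\xi)|.
\]
The quantity $z$ grows exponentially with $t$, while $L$, $B$ and $D$ grow at most polynomially.

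\begin{theorem}
\label{signal}
Assume (H1) and (H2).

(a) If $\epsilon BDL^2\le1$, then
\begin{multline}
\Bigl|R_\lambda(t;x,y)-R_0(t;x,y)-\sum_{k\ge1}\frac{z^k}{k!^2}\,m_k(x)\,m_k(y)\Bigr|\\
\le\epsilon\,B^2L^2\,\I(Bz)\Bigl[2D+2+c\bigl(2+\sqrt{Bz}\bigr)\Bigr].
\label{series}
\end{multline}

(b) Put $Z=z(1-e^{-A})(1-e^{-A'})$, $q=\epsilon D+\sup V/4\kappa^2$ and $\Theta=qL(L+1)$. If $\ln\I(Z)>\Theta$, then
\begin{equation}
\Bigl|\frac{R_\lambda(t;x,y)}{\I(Z)}-1\Bigr|\le\frac{2\Theta}{\ln\I(Z)-\Theta}.
\label{late}
\end{equation}
\end{theorem}

\begin{proof}
(a) Expand $R_\lambda$ about $R_0$ by (\ref{duhamel}). A term of the series is an integral over a chain of vertices. It has a factor $R_0$ for each leg, and for each vertex a factor
\[
-\frac{\lambda W}{4\kappa^2}=z\,e^{-\alpha-\beta}+\epsilon\,b(\xi).
\]
We call the two summands singular and regular vertices. On the rectangle we have $A,A'\le L-1$ and $|b|\le D$. By Lemma \ref{free}(i), every leg is bounded by $B$.

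\emph{Step 1: terms with a regular vertex.} Collect the terms with $k$ singular and $j$ regular vertices. Dropping the order constraints between vertices of different kinds can only enlarge the domain of integration. These terms therefore total at most
\[
B^{k+j+1}\,\frac{z^k}{k!^2}\,\frac{(\epsilon DL^2)^j}{j!^2}.
\]
We have $\I(u)-1\le2u$ for $0\le u\le1$. The sum over $k\ge0$ and $j\ge1$ is hence at most $2\epsilon B^2DL^2\,\I(Bz)$.

\emph{Step 2: near-horizon form of the legs.} In the term with $k\ge1$ singular vertices and no others, we have $\alpha_1\le\dots\le\alpha_k$ and $\beta_1\ge\dots\ge\beta_k$. Replace the first leg by $a_y(\alpha_1)$, the last leg by $a_x(\beta_k)$, and each inner leg by $1$.

By Lemma \ref{free}(ii) and the symmetry of $R_0$, the first and last legs change by at most $cBe^{\alpha_1+\beta_1-\tau}$ and $cBe^{\alpha_k+\beta_k-\tau}$. By (\ref{duhamel}) and (H1), the leg from $P_j$ to $P_{j+1}$ changes by at most $cBe^{\alpha_{j+1}+\beta_j-\tau}$. Each of these bounds is at most $cBe^{\alpha_k+\beta_1-\tau}$. The product of the $k+1$ legs therefore changes by at most $(k+1)cB^{k+1}e^{\alpha_k+\beta_1-\tau}$.

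The factor $e^{\alpha_k+\beta_1}$ cancels two of the vertex weights. The integrals over $\alpha_k$ and $\beta_1$ then give at most $L^2$, and the other integrals give at most $1/(k-1)!^2$. Since $ze^{-\tau}=\epsilon$, the total error of this step is at most
\[
c\,\epsilon B^2L^2\sum_{j\ge0}\frac{(j+2)(Bz)^j}{j!^2}\le c\,\epsilon B^2L^2\bigl(2+\sqrt{Bz}\bigr)\I(Bz).
\]
Here we used $u\,\I'(u)=\sqrt u\,I_1(2\sqrt u)\le\sqrt u\,\I(u)$.

\emph{Step 3: factorisation.} The $k$th term has become $z^kJ_k^{A}(y)J_k^{A'}(x)$, where
\[
J_k^A(y)=\int_{0\le\alpha_1\le\dots\le\alpha_k\le A}a_y(\alpha_1)\,e^{-\alpha_1-\dots-\alpha_k}\,\dd\alpha_1\cdots\dd\alpha_k.
\]
By Lemma \ref{free}(iii), $J_k^\infty(y)=m_k(y)/k!$, which is at most $1/k!$. Also $|J_k^A|\le B/k!$. By Jensen's inequality and $A\ge\tau$,
\[
|J_k^\infty-J_k^A|\le\frac1{(k-1)!}\int_A^\infty(1+\sqrt{\nu\alpha})\,e^{-\alpha}\dd\alpha\le\frac{Be^{-\tau}}{(k-1)!}.
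\]
The same holds for $A'$. Replacing $A$ and $A'$ by $\infty$ thus costs at most
\[
\sum_{k\ge1}\frac{2B^2e^{-\tau}z^k}{k!\,(k-1)!}\le2\epsilon B^2\I(z).
\]
Adding the three errors gives (\ref{series}).

(b) This time expand about the zero potential, so that every leg equals $1$. Each vertex is $\epsilon e^{-2\kappa\xi}$ plus a function bounded by $q$. Let $R^{[q]}$ denote the Riemann function whose vertex is $\epsilon e^{-2\kappa\xi}+q$. Comparing the series term by term gives
\[
|R_\lambda-R^{[0]}|\le R^{[q]}-R^{[0]}.
\]
The series for $R^{[0]}$ sums to $\I(Z)$, which is the Klein--Gordon propagator in Rindler coordinates.

We use the classical identity
\[
\frac{\sin\bigl(t\sqrt{H-\gamma^2}\bigr)}{\sqrt{H-\gamma^2}}=\int_0^tI_0\bigl(\gamma\sqrt{t^2-t'^2}\bigr)\cos\bigl(t'\sqrt H\bigr)\dd t'
\]
with $\gamma^2=4\kappa^2q$ and $H=-\partial_\xi^2-4\kappa^2\epsilon e^{-2\kappa\xi}$. The potential may be truncated outside the rectangle, so that $H$ is self-adjoint and bounded below. Integrating by parts,
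\[
R^{[q]}(t)-R^{[0]}(t)=\int_{|x-y|}^t2q\kappa^2t'\,\I'\bigl(q\kappa^2(t^2-t'^2)\bigr)R^{[0]}(t')\,\dd t'.
\]
Put $u=\kappa(t-t')\le L-1$. The power series of $\I'$ is dominated by that of $e^{(\cdot)/2}$, so the factor $\I'$ is at most $e^{qLu}$. The function $\ln I_0$ is convex and vanishes at $0$, so
\[
R^{[0]}(t')\le\I(Ze^{-u})\le\I(Z)^{e^{-u/2}}.
\]
Finally, $1-e^{-u/2}\ge u/(2+u)\ge u/(L+1)$. Hence
\[
\frac{R^{[q]}-R^{[0]}}{\I(Z)}\le2qL\int_0^\infty\exp\Bigl(qLu-\frac{u\ln\I(Z)}{L+1}\Bigr)\dd u=\frac{2\Theta}{\ln\I(Z)-\Theta}.\qedhere
\]
\end{proof}

Part (a) shows that the usual ringdown survives while $z\ll1$, and that the string signal appears when $\tau\simeq\ln(1/\epsilon)$. Part (b) shows that $\ln R_\lambda\sim2\sqrt\epsilon\,e^{\tau/2}$ as $t\to\infty$, for every $\lambda>0$. The Green function then has no Laplace transform, so the perturbed model has no QNMs in the usual sense of poles of that transform.

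\subsection{Detection Threshold}

Let $S$ be a finite real measure with compact support in $t\ge0$, $y\ge0$. This covers impulses and smooth pulses. Let $h_\lambda(t)=\psi(t,x)$ be the signal at the detector. It is recorded for $0\le t\le T$ in white Gaussian noise with covariance $\sigma^2\delta(t-t')$. By the Neyman--Pearson lemma, the power of the best test of $h_\lambda$ against $h_0$ is an increasing function of the signal-to-noise ratio $\rho$, where
\[
\rho^2=\frac1{\sigma^2}\int_0^T|h_\lambda-h_0|^2\,\dd t.
\]
Fix $\rho_*>0$ and call $\lambda$ \emph{detectable} if $\rho\ge\rho_*$. Let $\lambda_{\min}(T)$ be the infimum of the detectable couplings. Define the entire function
\begin{equation}
F(\zeta)=\sum_{k\ge1}c_k\zeta^k,\qquad c_k=\frac{\phi_k(x)}{2\,k!^2}\int e^{-k\kappa t'}\phi_k(y)\,\dd S(t',y).
\label{F}
\end{equation}
It depends only on the unperturbed black hole, the source and the detector.

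\begin{theorem}
\label{threshold}
Assume (H1) and (H2), and suppose that the unperturbed wave does not vanish identically on the horizon. Then
\begin{equation}
\int_0^{\zeta_*}|F(\zeta)|^2\,\frac{\dd\zeta}{\zeta}=\kappa\sigma^2\rho_*^2
\label{zeta}
\end{equation}
has exactly one solution $\zeta_*>0$. For every $\eta\in(0,1)$ there is $\lambda_0>0$ such that, for all $0<\lambda\le\lambda_0$ and all $T$, the coupling $\lambda$ is
\[
\text{detectable if }\epsilon e^{\kappa T}\ge(1+\eta)\zeta_*,\qquad
\text{undetectable if }\epsilon e^{\kappa T}\le(1-\eta)\zeta_*.
\]
In particular, (\ref{main}) holds for both strings in (\ref{W}).
\end{theorem}

\begin{proof}
The unperturbed horizon waveform, as a function of $v=t+\xi$, is
\[
\frac12\int a_y\bigl(\kappa(v-t'-y)\bigr)\,\dd S(t',y),
\]
where $a_y=0$ for negative arguments. By Lemma \ref{free}(iii), its Laplace transform at $k\kappa$ is a nonzero multiple of $c_k$. Suppose all $c_k$ vanished. Then the Weierstrass approximation theorem, in the variable $e^{-\kappa v}$, would force this waveform to vanish. Hence $F\not\equiv0$, and the left side of (\ref{zeta}) is continuous and strictly increasing.

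We next show that it is unbounded. By Lemma \ref{free}(iii), the series in (\ref{series}) equals
\begin{equation}
z\int_0^\infty\!\!\int_0^\infty e^{-\alpha-\beta}\,\I\bigl(ze^{-\alpha-\beta}\bigr)\,a_y(\alpha)\,a_x(\beta)\,\dd\alpha\,\dd\beta.
\label{integral}
\end{equation}
Therefore $F$ has exponential type zero, and $|F(\zeta)|\le C|\zeta|$ for $\zeta<0$. Suppose that $\int_0^\infty|F|^2\dd\zeta/\zeta$ were finite. Then $(F(\zeta)-c_1\zeta)/\zeta^2$ would be entire, of type zero and square integrable on the real line. By the Paley--Wiener theorem it would vanish. Then $F=c_1\zeta$, and finiteness of the integral would give $F\equiv0$, a contradiction. So $\zeta_*$ exists and is unique.

Now fix $\zeta_0>0$ and let $\epsilon\to0$. While $\epsilon e^{\kappa t}\le\zeta_0$ we have
\[
L=O\bigl(\ln(1/\epsilon)\bigr),\qquad D=O(L^2),\qquad \I(Bz)=e^{O(L^{1/4})}.
\]
Integrating (\ref{series}) against $S$ gives
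\begin{equation}
\sup_{t\ge0,\ \epsilon e^{\kappa t}\le\zeta_0}\bigl|h_\lambda(t)-h_0(t)-F(\epsilon e^{\kappa t})\bigr|\le\epsilon^{1-o(1)}.
\label{uniform}
\end{equation}
The delays $t-t'<x+y$, which Theorem \ref{signal} does not cover, form a bounded set and contribute $O(\epsilon)$ by (\ref{duhamel}). At the time $T$ with $\epsilon e^{\kappa T}=\zeta_0$, we conclude that
\begin{equation}
\rho^2\longrightarrow\frac1{\kappa\sigma^2}\int_0^{\zeta_0}|F(\zeta)|^2\,\frac{\dd\zeta}\zeta\qquad(\lambda\to0).
\label{snr}
\end{equation}
Apply this with $\zeta_0=(1\pm\eta)\zeta_*$ and use that $\rho$ is nondecreasing in $T$. This proves the two claims, and (\ref{main}) follows from (\ref{constants}).
\end{proof}

For weak noise and $c_1\ne0$, (\ref{zeta}) gives $\zeta_*\simeq\sqrt{2\kappa}\,\sigma\rho_*/|c_1|$.

Theorem \ref{signal} also gives numbers at finite times. We take the parameters of \cite{SS25}, namely $M=10M_\odot$, $E_s=3M$ and $l=2$. The value of $\lambda$ depends on the unit of length, and we set $M_\odot=1$. Place an impulse at $y=0$, which is $r\simeq3.13M$, and the detector anywhere between there and $r=100M$. Then $\tau/\kappa$ is the time since the wavefront arrived, and $\tau=100$ corresponds to $19.7$\,ms.

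\begin{corollary}
\label{numbers}
For these parameters, with an uncharged string or a charged string with $N^2\le10^6$,
\[
\max_{0\le\tau\le100}|R_\lambda-R_0|\ \ \begin{cases}>2&\text{if }\ 3\times10^{-48}\le\lambda\le1,\\ <10^{-3}&\text{if }\ 0<\lambda\le10^{-52}.\end{cases}
\]
\end{corollary}

\begin{proof}
Here $c=6$, $\nu=12$, $\sup V/4\kappa^2=8/9$ and $\epsilon=1.8\times10^5\lambda$. Since $2\kappa x\le49+\ln49$, we have $L\le154$ and $B\le44$. The condition $2\kappa\xi\le L$ implies $r\le2M(1+L)$, so $D\le1.1\times10^4$ by (\ref{fexp}) and (\ref{constants}). For $z\le10$ and $\lambda\le10^{-37}$, Theorem \ref{signal}(a) applies with error at most
\[
\epsilon\cdot44^2\cdot154^2\cdot e^{2\sqrt{440}}\cdot2.3\times10^4<2\times10^{30}\epsilon<0.04.
\]
At $\tau=100$ we have $z\simeq4.84\times10^{48}\lambda$.

If $\lambda\le10^{-52}$, then $z<5\times10^{-4}$ throughout. The series is at most $\I(z)-1$ and the error is below $10^{-16}$, which gives the second claim.

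If $3\times10^{-48}\le\lambda\le10^{-37}$, then $z=10$ at some $\tau\in[0,100]$. By Lemma \ref{free}(iii), the series is then at least $\sum_{k=3}^610^ke^{-12/k}/k!^2>2.2$.

If $10^{-37}\le\lambda\le1$, use Theorem \ref{signal}(b) at $\tau=100$. There
\[
\ln\I(Z)\ge\sqrt Z\ge5\times10^{21}\sqrt\epsilon>6\times10^5,\qquad \Theta\le2.2\times10^4+2.7\times10^8\epsilon.
\]
Hence $\ln\I(Z)\ge5\Theta$, and $R_\lambda\ge\I(Z)/2>B+2\ge R_0+2$.
\end{proof}

\subsection{Uncharged and Charged Cosmic Strings}

The function $F$ contains no string parameter. By (\ref{uniform}), two strings with the same $\lambda E_s^2$ give signals that differ by at most $\epsilon^{1-o(1)}$ up to and around the time of detection. So, at fixed noise and as $\lambda\to0$, a detection near threshold measures $\lambda E_s^2$ and cannot tell a charged string from an uncharged one.

Exact data do remove this degeneracy. The proof uses the response function of the half-line wave equation \cite{Simon99,Avdonin07}.

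\begin{theorem}
\label{inverse}
Consider (\ref{wave}) and (\ref{W}) with $\lambda>0$. Let the source be unknown, smooth and compactly supported, at $t>0$ and at smaller radii than the detector. Suppose that $\psi$ and $\partial_x\psi$ are known at the detector for $0\le t\le T$, and that $\psi$ is not identically zero there. These data determine $M$, $\lambda$, $E_s$, whether the string is charged, and $N^2$ if it is.
\end{theorem}

\begin{proof}
Put $Q=V+\lambda W$ and $h(t)=\psi(t,x)$. To the right of the detector, $\psi$ solves the homogeneous equation with zero initial data and boundary value $h$. For this problem \cite{Avdonin07},
\begin{equation}
\partial_x\psi(t,x)=-h'(t)+\int_0^tK(t')\,h(t-t')\,\dd t',
\label{response}
\end{equation}
where $-2K(2\,\cdot)$ is Simon's $A$-amplitude of $Q(x+\cdot)$. For each $d>0$, the function $K$ on $[0,2d]$ and the potential $Q$ on $[x,x+d]$ determine each other \cite{Simon99}.

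Suppose two models give the same data. Then $(K_1-K_2)*h=0$ on $[0,T]$. By Titchmarsh's convolution theorem, $K_1=K_2$ on some interval $[0,2d]$. The two potentials therefore agree on an interval, up to a translation. They are real analytic, so they agree everywhere up to that translation.

It remains to read off the parameters. As $x\to+\infty$, $Q\sim\lambda x^2/2$ for the uncharged string and $Q\sim\lambda x$ for the charged one. This fixes the type and $\lambda$. As $x\to-\infty$, (\ref{fexp}) gives
\[
Q=-\frac{\lambda E_s^2}2e^{-2\kappa x}-\lambda E_s^2+
\begin{cases}2\lambda M^2+O(e^{2\kappa x})&\text{(uncharged)},\\[1mm]
\lambda\Bigl(2M+\dfrac{N^2}{4M}\Bigr)e^{\kappa x}+O(e^{2\kappa x})&\text{(charged)}.\end{cases}
\]
The leading exponent fixes $M$, and the constant term fixes $E_s$. The leading coefficient then fixes the translation, and the coefficient of $e^{\kappa x}$ fixes $N^2$.
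\end{proof}

When $M$, $l$ and the detector radius $r$ are known, the inversion is explicit. The Laplace symbol $m\sim-p+\sum_jK^{(j)}(0)p^{-j-1}$ of (\ref{response}) obeys the Riccati equation $\partial_xm+m^2=p^2+Q$. Matching powers of $p$ gives
\[
Q=-2K(0),\qquad Q'=-4K'(0),\qquad Q''=4K(0)^2-8K''(0).
\]
For a charged string these are three linear equations for $\lambda$, $\lambda N^2$ and $\lambda E_s^2$. Their determinant is the Wronskian of $r\sqrt f$, $\sqrt f/2r$ and $-1/2f$. Dividing these functions by the first and differentiating in $1/r$ shows that it is a nonvanishing multiple of $r^2-7Mr-5M^2$. The system is thus uniquely solvable at every detector radius except $r=\frac12(7+\sqrt{69})M$.

\section{Results and Discussions}
\label{results}

We have studied the cosmic string model of \cite{SS25} through its retarded waveform. The string leaves the early ringdown almost unchanged and then adds the growing signal (\ref{series}). This signal is built from the unperturbed radial solutions at the frequencies $ik\kappa$, and it later takes the Bessel form (\ref{late}).

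The model has no fixed lower limit on $\lambda$. Its threshold is (\ref{main}), which is sharp including the constant. For a $10M_\odot$ black hole it falls by a factor of ten for every additional $0.45$\,ms of data. After $20$\,ms the waveform is strongly altered at $\lambda=3\times10^{-48}$ (Corollary \ref{numbers}). This is more than $37$ orders of magnitude below the limit quoted in \cite{SS25} for uncharged strings, and more than $40$ below that for charged strings. Those limits were based on a different criterion, the visible separation of eigenvalue curves, which depends on the cutoff at the horizon (Proposition \ref{box}).

Charged and uncharged strings share the same threshold, because it is set by the term $E_s^2/2f$ that they have in common. Their parameters can nevertheless be recovered from exact wave data alone (Theorem \ref{inverse}). We make no claim that this inversion is stable under noise.

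All of these statements concern the linear model (\ref{wave}), which we have taken as given. It has not been derived from the Einstein equations, and $\lambda$ is not the string tension. The growth we find is an instability caused by the pole of $W$ at the horizon. A ringdown that stays quiet therefore constrains the model very strongly. If $W$ is modified in a thin layer $r-2M<2M\delta$, then causality leaves $R_\lambda$ unchanged for $\tau\le\ln(1/\delta)-\delta$. The law (\ref{main}) then applies only down to $\epsilon$ of order $\delta$. Corollary \ref{numbers}, for example, uses $W$ down to a proper distance of about $10^{-17}$\,m from the horizon.

Appendix \ref{appendix} proves the same threshold law for scalar waves on every subextremal Kerr black hole. Gravitational perturbations of Kerr, and extremal black holes, for which $\kappa=0$, remain open.

\appendix
\section{Analysis for rotating black holes}
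\label{appendix}

We now take a Kerr black hole with spin $|a|<M$, outer horizon $r_+$, surface gravity $\kappa$ and horizon angular velocity $\Omega_H$. In Boyer--Lindquist coordinates put
\[
\Delta=r^2-2Mr+a^2,\quad \Sigma=r^2+a^2\cos^2\theta,\quad \Gamma=(r^2+a^2)^2-a^2\Delta\sin^2\theta.
\]
Let $\Gamma_0\le\Gamma$ be the value of $\Gamma$ at $\theta=\pi/2$. Define $x$ by $\dd x=\sqrt{\Gamma_0}\,\dd r/\Delta$, and use the corotating angle $\varphi=\phi-\Omega_Ht$. The gradients of $t\pm x$ have squared norm $(\Gamma_0-\Gamma)/\Sigma\Delta\le0$. Hence $t\pm x$ never decrease along future-directed causal curves.

As in (\ref{wave}), we normalise the scalar wave operator so that $\partial_t^2$ has coefficient one:
\[
\mathcal L=\frac{\Box}{g^{tt}}=D_t^2-\frac1\mu\partial_x\sqrt{\Gamma_0}\,\partial_x-\frac\Delta\Gamma\Bigl[\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{\Sigma^2}{\Gamma\sin^2\theta}\partial_\varphi^2\Bigr].
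\]
Here $D_t=\partial_t+(2Mar/\Gamma-\Omega_H)\partial_\varphi$ and $\mu=\Gamma/\sqrt{\Gamma_0}$. The operator $\mathcal L$ is formally symmetric for the measure $\dd t\,\dd\mu$, where $\dd\mu=\mu\,\dd x\,\dd\Omega$. At the horizon $\mu\to\mu_H=r_+^2+a^2$. Moreover,
\begin{equation}
\mathcal L=\partial_t^2-\partial_x^2+e^{2\kappa x}\mathcal L_1,
\label{nearhorizon}
\end{equation}
where $\mathcal L_1$ is of second order, with coefficients that are bounded on left half-lines.

We study the retarded solution of
\[
(\mathcal L+\lambda W)\Psi_\lambda=S
\]
for any $W(x)$ satisfying (H2). One example is $W=\frac12(g_{\phi\phi}+E_s^2g^{tt})$ evaluated on the equator, which reduces to the uncharged potential (\ref{W}) at $a=0$. The source $S$ is smooth with compact support in $\{t>0,\ 0<x<x_1\}$. The detector has a smooth profile $\chi$ with compact support in $\{t<0,\ x>0\}$, and its output is
\[
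h_\lambda(T)=\int\bar\chi(t-T,x,\theta,\varphi)\,\Psi_\lambda\,\dd t\,\dd\mu.
\]
For complex output, the real and imaginary parts carry independent noise. If $\chi\propto e^{im\varphi}$, a non-rotating detector records the same output up to the phase $e^{-im\Omega_HT}$, which does not affect $\rho$.

Put $v=t+x$ and $w=T-t+x$. Let $\Xi$ be the advanced solution of $\mathcal L\Xi=\chi(\cdot-T)$. Let $H_0(v)$ be the trace of $\Psi_0$ on the future horizon, and $\tilde H(w)$ the trace of $\Xi$ on the past horizon. Both take values in $L^2(S^2)$, and neither depends on $T$. Define
\begin{equation}
F(\zeta)=\sum_{k\ge1}c_k\zeta^k,\quad
c_k=\frac{2\kappa^2\mu_H}{(k-1)!^2}\int_0^\infty\!\!\int_0^\infty e^{-k\kappa(v+w)}\bigl\langle\tilde H(w),H_0(v)\bigr\rangle\,\dd v\,\dd w.
\label{FKerr}
\end{equation}

\begin{theorem}
\label{kerr}
As $T\to\infty$ with $\zeta=\epsilon e^{\kappa T}$ fixed, $h_\lambda(T)-h_0(T)\to F(\zeta)$. If $F\not\equiv0$, then (\ref{zeta}) has a unique solution $\zeta_*$ and the detection criteria of Theorem \ref{threshold} hold. The smallest detectable value of $\epsilon$ is then $(1+o(1))\zeta_*e^{-\kappa T}$. The condition $F\not\equiv0$ holds for generic $S$ and $\chi$.
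\end{theorem}

\begin{proof}
We use one external result. Consider the degenerate energy
\[
\|\Psi(t)\|_E^2=\int\Bigl(|D_t\Psi|^2+\frac{\Gamma_0}\Gamma|\partial_x\Psi|^2+\frac\Delta\Gamma|\nabla_{S^2}\Psi|^2\Bigr)\dd\mu.
\]
It is equivalent to the $V$-energy of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR}. They prove, for $|a|<M$, that the map from data of finite $V$-energy to the radiation fields on the future horizon and future null infinity is a bounded isomorphism. The norms of the radiation fields are invariant under time translation. Hence solutions of $\mathcal L\Psi=0$ obey $\|\Psi(t)\|_E\le C\|\Psi(t')\|_E$ for all $t,t'$. By Duhamel's principle, a solution with zero initial data obeys
\begin{equation}
\|\Psi(t)\|_E\le C\int_0^t\|\mathcal L\Psi\|_{L^2(\dd\mu)}\,\dd t'.
\label{energy}
\end{equation}

\emph{Step 1: stability.} Fix $\zeta_0$ and let $\zeta=\epsilon e^{\kappa T}\le\zeta_0$. For $0<v_1\le\infty$ put
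\[
\mathcal P=\{0\le t\le T,\ w\ge0,\ v\le v_1\},\qquad \mathcal D=\mathcal P\cap\{v\ge0,\ x\le T+x_1\}.
\]
Let $\Psi$ be smooth on $\mathcal P$, with zero data at $t=0$, and let it vanish on $\mathcal P\setminus\mathcal D$. We claim that on $\mathcal D$
\begin{equation}
\|\Psi(t,x,\cdot)\|_{L^2(S^2)}\le C\sqrt v\int_0^T\bigl\|1_{\mathcal D}(\mathcal L+\lambda W)\Psi\bigr\|_{L^2(\dd\mu)}\,\dd t',
\label{stability}
\end{equation}
with $C$ independent of $T$ and $\lambda$.

The set $\mathcal P$ contains its own causal past in $t\ge0$. We may therefore replace $\Psi$ by the retarded solution whose potential and source are both cut off to $\mathcal D$. This solution vanishes for $v\le0$. The Cauchy--Schwarz inequality in $x$ then gives $\|\Psi\|_{L^2(S^2)}\le C\sqrt v\,\|\Psi(t)\|_E$.

On $\mathcal D$ we have $\epsilon e^{-2\kappa x}=\zeta e^{-\kappa(v+w)}$, $v+w\ge|2t-T|$ and $\mu\le C(1+v+w)^2$. Together with (H2), these give
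\[
\|1_{\mathcal D}\lambda W\Psi\|_{L^2(\dd\mu)}\le C\bigl[\zeta e^{-\kappa|2t-T|/2}+\epsilon(1+T)^4\bigr]\,\|\Psi(t)\|_E.
\]
The integral of the bracket over $0\le t\le T$ is at most $C\zeta_0$. Now (\ref{stability}) follows from (\ref{energy}) and Gr\"onwall's inequality.

In particular, $\|\Psi_\lambda\|_{L^2(S^2)}\le C\sqrt v$ on $\mathcal D$ and $\|H_0(v)\|\le C\sqrt v$. The isometry $(t,\phi)\mapsto(-t,-\phi)$ likewise bounds $\Xi$ and $\tilde H$ by $C\sqrt w$.

\emph{Step 2: the limit near the horizon.} Fix $v_1<\infty$. The coordinates $(v,r,\theta,\varphi)$ are regular at the future horizon. So $\Psi_0=H_0(v)+O(e^{2\kappa x})$ on $\mathcal D$, with $H_0$ smooth and zero for $v\le0$. Define
\[
H_k(v)=\frac\kappa k\int_0^ve^{-\kappa v'}H_{k-1}(v')\,\dd v',\qquad Y=\sum_{k\ge1}\bigl(\zeta e^{-\kappa w}\bigr)^kH_k(v).
\]
On $[0,v_1]$ we have $H_k=O(1/k!^2)$. Hence $Y$ and its derivatives up to second order are $O(\zeta e^{-\kappa w})=O(\epsilon e^{-2\kappa x})$ on $\mathcal D$. Since $\partial_t^2-\partial_x^2=-4\partial_v\partial_w$,
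\[
(\partial_t^2-\partial_x^2)Y=4\kappa^2\epsilon\,e^{-2\kappa x}(H_0+Y).
\]
By (\ref{nearhorizon}) and (H2),
\[
(\mathcal L+\lambda W)(\Psi_0+Y)-S=4\kappa^2\epsilon\,e^{-2\kappa x}(H_0-\Psi_0)+e^{2\kappa x}\mathcal L_1Y-4\kappa^2\epsilon\,b\,(\Psi_0+Y).
\]
The right side is $O(\epsilon)$ on $\mathcal D$. We switch $Y$ on smoothly during $0\le t\le1$, where it is itself $O(\epsilon)$, and the residual remains $O(\epsilon)$. By (\ref{stability}), $\Psi_\lambda-\Psi_0-Y=O(\epsilon T)$ in $L^2(S^2)$. As $v_1$ was arbitrary, $\Psi_\lambda\to H_0+Y$ at every fixed $v,w>0$ as $T\to\infty$. Similarly, $\Xi\to\tilde H(w)$.

\emph{Step 3: the detector output.} By the symmetry of $\mathcal L$,
\[
h_\lambda(T)-h_0(T)=4\kappa^2\int_{\mathcal D}\bar\Xi\,\bigl[\zeta e^{-\kappa(v+w)}+\epsilon b\bigr]\Psi_\lambda\,\dd t\,\dd\mu,
\]
where now $v_1=\infty$. By Step 1, the term containing $b$ is $O(\epsilon(1+T)^7)$. After integration over the sphere, the other integrand is bounded by $C\zeta e^{-\kappa(v+w)}(1+v+w)^3$. Thus
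\begin{equation}
|h_\lambda(T)-h_0(T)|\le C\zeta\qquad(\zeta\le\zeta_0).
\label{dominate}
\end{equation}
Using $\dd t\,\dd x=\frac12\dd v\,\dd w$, Step 2 and dominated convergence, we obtain the limit
\[
2\kappa^2\mu_H\,\zeta\int_0^\infty\!\!\int_0^\infty e^{-\kappa(v+w)}\langle\tilde H,H_0+Y\rangle\,\dd v\,\dd w.
\]
The recursion for $H_k$ gives
\[
\int_0^\infty e^{-\kappa v}H_{k-1}\,\dd v=\frac1{(k-1)!^2}\int_0^\infty e^{-k\kappa v}H_0\,\dd v,
\]
so this limit equals $F(\zeta)$.

\emph{Step 4: the threshold.} Change variables from $t$ to $\epsilon e^{\kappa t}$ in the definition of $\rho$. Then (\ref{dominate}) and dominated convergence give (\ref{snr}). Summing (\ref{FKerr}) under the integral gives a representation of the form (\ref{integral}). The rest of the proof of Theorem \ref{threshold} now applies unchanged.

\emph{Step 5: genericity.} The coefficient $c_1$ is a continuous sesquilinear form in $(\chi,S)$, so it suffices to show that this form is not zero. Translate $S$, $\chi$ and the origin of $x$ towards the horizon by a distance $X$. Let $\Psi_{\rm f}$ be the retarded solution of $(\partial_t^2-\partial_x^2)\Psi_{\rm f}=S$. By (\ref{nearhorizon}), its residual $\mathcal L\Psi_{\rm f}-S$ has norm $O(e^{-2\kappa X})$ in $L^1_tL^2(\dd\mu)$ on each strip $\{t\ge0,\ 0\le v\le v_1\}$. By (\ref{energy}), $H_0$ then converges to the horizon trace of $\Psi_{\rm f}$, with the uniform bound $C\sqrt v$. The same holds for $\tilde H$. Hence, as $X\to\infty$,
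\[
c_1\to\frac{\mu_H}2\Bigl\langle\iint e^{-\kappa(x-t)}\chi\,\dd t\,\dd x,\ \iint e^{-\kappa(t+x)}S\,\dd t\,\dd x\Bigr\rangle.
\]
This is nonzero for suitable profiles of any azimuthal number. Therefore $c_1\ne0$ on an open dense set of pairs $(\chi,S)$ supported in a sufficiently large compact region.
\end{proof}

\end{document}
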